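# Fine-Grained Complexity of Dynamic Constraint Satisfaction on Constant-Degree Instances

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a dynamic constraint satisfaction problem (CSP), constraints from a fixed finite language are inserted and deleted, and a query asks whether the current instance has a solution. Bounding the number of constraints per variable makes some of these problems trivial and leaves others hard. We determine the outcome for every language. On constant-degree instances of size $N$, there are three possibilities: constant time per operation; time between $\Omega(\log N)$ and $O(\log^2 N)$; or no algorithm with $O(N^{1/2-\epsilon})$ update time and $O(N^{1-\epsilon})$ query time, unless the OMv conjecture fails. The boundary is topological: a language is easy exactly when one of its polymorphisms satisfies the Pixley identities *up to homotopy*. We also classify exact optimization. Every finite-valued CSP is either trivial or OMv-hard at constant degree.

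## 1 Introduction

Most conditional lower bounds for dynamic problems [2, 13] rely on nodes of high degree, through which one update affects many parts of the input. Henzinger, Paz and Sricharan [14] showed that such nodes are unnecessary for maximum matching, $(s,t)$-distance and densest subgraph. They also noted that problems such as triangle counting become trivial at constant degree. Each hardness proof needed its own gadgets, and no criterion was available to tell the two kinds of problems apart. We give such a criterion for all CSPs over finite domains.

**Constraint satisfaction.** A CSP is specified by a *template*, a finite set of relations on a finite domain. Examples are bipartiteness, 2-SAT, Horn-SAT, linear equations of bounded length over a finite field, and homomorphism to a fixed digraph. Their static complexity is determined by the *polymorphisms* of the template, the operations that combine solutions into solutions [8, 23].

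**Constant-degree instances.** If equality is one of the relations, a variable of high degree can be split into a path of copies. The theory of polymorphisms treats equality as free, so it does not detect the effect of bounding the degree. Without equality, a path may carry all, some or none of the information in a variable. A classification has to identify what is carried, and show that the rest can be handled locally.

**Optimization.** In a *finite-valued* CSP, which includes every Max-CSP, relations are replaced by rational cost functions and a query asks for the minimum total cost. Nothing can be forced outright, so even copying a value requires a gadget.

### 1.1 Our Results

Call a problem *OMv-hard at constant degree* if there is a constant $\Delta$ with the following property. Unless the OMv conjecture fails, for no $\epsilon>0$ can instances of degree at most $\Delta$ be handled with polynomial preprocessing, amortized update time $O(N^{1/2-\epsilon})$ and query time $O(N^{1-\epsilon})$.

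Below, $x$ and $y$ are the two binary projections, and $\simeq$ is homotopy of polymorphisms (Section 2). A *homotopy Pixley polymorphism* is a ternary polymorphism $p$ with
$$p(x,y,y)\simeq p(y,y,x)\simeq p(x,y,x)\simeq x .$$

**Theorem 1.** *Let $A$ be the core of a finite template.*

1. *If $x\simeq y$, then for every constant degree bound, updates and queries take $O(1)$ time.*
2. *If $x\not\simeq y$ and $A$ has a homotopy Pixley polymorphism, then for every constant degree bound there is a deterministic algorithm with $O(\log^2N)$ amortized update time and $O(1)$ query time. For some constant degree bound, $\Omega(\log N)$ time per operation is necessary in the cell-probe model.*
3. *If $A$ has no homotopy Pixley polymorphism, the problem is OMv-hard at constant degree.*

**Theorem 2.** *If every cost function in the core of a finite-valued language is a sum of unary functions, the optimum can be maintained in $O(1)$ time per operation. Otherwise the problem is OMv-hard at constant degree.*

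| Problem | Condition on the core | Time at constant degree | Section |
|---|---|---|---|
| CSP | $x\simeq y$ | $O(1)$ | 4 |
| CSP | $x\not\simeq y$, homotopy Pixley | $\Omega(\log N)$, $O(\log^2N)$ | 3.6, 4 |
| CSP | no homotopy Pixley | OMv-hard | 3 |
| Finite-valued | sums of unary functions | $O(1)$ | 5 |
| Finite-valued | otherwise | OMv-hard | 5 |

The conditions of Theorem 1 can be checked by a finite search. Its first case also follows from [6, 17]. We know of no earlier classification of the remaining templates at constant degree. The trade-off in case 3 is the one proved for matching in [14]. For 2-SAT and Horn-SAT it is matched by recomputing at query time.

Hidden constants depend on the template and on $\Delta$. We do not classify languages that mix hard constraints with costs.

### 1.2 Our Techniques

The lower bounds build on the main idea of [14]. A node of high degree is replaced by a path that always has a canonical solution and lets only the intended signal pass. We construct such a path for an arbitrary template. Each of its nodes stores a whole binary polymorphism, and neighboring nodes may differ slightly. What reaches the far end is exactly the homotopy class. Constant-degree instances can therefore simulate a template on homotopy classes, in which equality is available.

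The upper bound shows that these paths miss nothing. We replace every ball of constant radius by its set of homotopy classes of solutions. Our main technical result, Theorem 18, says that any locally consistent choice of classes comes from a true solution. It extends the gluing argument of Larose, Loten and Tardif [17], who treat the case of a single class. On classes the Pixley identities hold exactly, and this lets us finish with dynamic spanning forests.

For finite-valued languages, we tilt the costs until exactly two assignments tie. A chain of such ties plays the role of the alternating paths in [14].

**Organisation.** Section 2 introduces homotopy. Sections 3 and 4 prove the lower and upper bounds of Theorem 1, and Section 5 proves Theorem 2. Appendix A discusses related work.

## 2 Preliminaries

Let $A$ be a template with domain $D$. An *instance* has a set $V$ of variables and a multiset $C$ of constraints $R(v_1,\dots,v_r)$, with $R$ in $A$. Its *degree* is the largest number of constraints containing one variable. The number $N$ bounds $|V|$ and $|C|$ at all times. An update inserts or deletes one constraint.

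One dynamic problem *simulates* another if, after $O(N)$ initial updates, it handles each update of the other by $O(1)$ updates and each query by one query. Size and degree may grow by constant factors.

**Conjecture 3 (OMv [13]).** *No algorithm, given a Boolean $n\times n$ matrix $M$ and then $n$ vectors $v$ one at a time, outputs each $Mv$ before seeing the next vector in total time $O(n^{3-\epsilon})$ with error probability at most $1/3$, for any $\epsilon>0$.*

By [13, Theorem 2.4], the conjecture implies the same bound for *OuMv*, even with polynomial preprocessing. In OuMv, $n$ pairs $(u,v)$ arrive online and the Boolean product $uMv$ is required for each.

Let $A^k$ be the instance with variable set $D^k$ that contains $R(t_1,\dots,t_r)$ whenever $(t_1[i],\dots,t_r[i])\in R$ for all $i\le k$. Its solutions are the $k$-ary *polymorphisms*. The template is a *core* if all its unary polymorphisms are permutations, and hence automorphisms. Every template restricts to a core that satisfies the same instances. From now on $A$ is a core.

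**Definition 4 (Homotopy).** Let $F\subseteq C$. A set $S$ of maps $V\to D$ is a *cell* of $F$ if
$$(s_1(v_1),\dots,s_r(v_r))\in R$$
for every constraint $R(v_1,\dots,v_r)$ in $F$ and all $s_1,\dots,s_r\in S$. Two maps are *adjacent* if together they form a cell. A *homotopy of length $m$* is a sequence $H_0,\dots,H_m$ of solutions of $F$ in which consecutive maps are adjacent. We write $H_0\simeq H_m$ on $F$, and $\pi_0(F)$ for the set of homotopy classes. For $k$-ary polymorphisms, $F$ is $A^k$.

A homotopy on $F$ is also one on every subset of $F$. It can be lengthened by repeating a map. Solutions that agree on the variables occurring in $F$ are adjacent, so $\pi_0(F)$ has constant size when $F$ does.

**Lemma 5.** *If $P$ is a cell of $A^k$ and $S_1,\dots,S_k$ are cells of $F$, then $\{f(s_1,\dots,s_k): f\in P,\ s_i\in S_i\}$ is a cell of $F$.*

*Proof.* Fix $R(v_1,\dots,v_r)$ in $F$, and choose a map $f^j(s^j_1,\dots,s^j_k)$ for each position $j$. Put $t_j=(s_1^j(v_j),\dots,s_k^j(v_j))$. As each $S_i$ is a cell, $R(t_1,\dots,t_r)$ is a constraint of $A^k$. As $P$ is a cell, $(f^1(t_1),\dots,f^r(t_r))\in R$. ∎

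Thus polymorphisms act on $\pi_0(F)$, and homotopic polymorphisms act identically.

**Lemma 6.** *A binary polymorphism $f\simeq x$ satisfies $f(a,a)=a$ for all $a\in D$.*

*Proof.* By Lemma 5, the map $a\mapsto f(a,a)$ is homotopic to the identity. Suppose $\alpha$ is adjacent to the identity. Changing the identity to $\alpha(a)$ at a single point $a$ gives a unary polymorphism. It must be a permutation, so $\alpha(a)=a$. The identity is therefore alone in its class. ∎

**Definition 7.** A ternary operation $p$ is a *Pixley operation* if $p(a,b,b)=p(b,b,a)=p(a,b,a)=a$ for all $a,b$.

A homotopy Pixley polymorphism acts as a Pixley operation on every $\pi_0(F)$.

**Example 8.** Let $D=\{0,1,\mathrm{off},\mathrm{on}\}$. Take the unary relations $\{0\}$, $\{1\}$, $\{\mathrm{on}\}$ and
$$S=\{(c,a,b)\in\{\mathrm{off},\mathrm{on}\}\times\{0,1\}^2 : c=\mathrm{on}\Rightarrow a=b\}.$$
This is connectivity with switches. No Pixley operation preserves $S$, since it would map $(\mathrm{on},0,0),(\mathrm{off},0,0),(\mathrm{off},0,1)$ to $(\mathrm{on},0,1)$. With unbounded degree the problem is OMv-hard: let $u$ set the switches and let $v$ set the values.

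Now let $p$ be the Pixley operation on $\{0,1\}$, and on switches let it return "on" only when all its arguments are on. Mixed arguments occur in no constraint, so their values are arbitrary. Each of $p(x,y,y)$, $p(y,y,x)$ and $p(x,y,x)$ agrees with $x$ on $\{0,1\}^2$, and returns "on" only if $x$ does. Hence all three are adjacent to $x$, and the problem is easy at constant degree.

## 3 Lower Bounds for Dynamic Constraint Satisfaction

Sections 3.1 and 3.2 build the gadgets that keep the degree constant. Section 3.3 finds one of two obstructions, and Sections 3.4 and 3.5 reduce OuMv to each of them. Section 3.6 gives the logarithmic bound.

### 3.1 Constants

**Lemma 9.** *Ordinary instances simulate instances in which elements of $D$ may stand in place of variables.*

*Proof.* Let $D=\{1,\dots,k\}$. Reserve $N$ slots for constraints, and give slot $i$ a *frame* of new variables $c^i_1,\dots,c^i_k$. For $i<N$ and $0\le j\le k$, place a copy of $A^1$ on the tuple
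$$(c^{i+1}_1,\dots,c^{i+1}_j,\;c^i_{j+1},\dots,c^i_k).\tag{1}$$
The constraint in slot $i$ uses $c^i_a$ for the constant $a$. All frame variables have constant degree.

A solution with constants extends by giving every frame the identity. Conversely, in any solution each tuple (1) is an automorphism. Permutations that differ in at most one position are equal, so all frames carry the same automorphism $\pi$. Applying $\pi^{-1}$ gives a solution with the correct constants. ∎

### 3.2 Wires

Let $\hat A$ be the template with domain $\pi_0(A^2)$ whose relations are equality, all singletons, and
$$\Pi=\{([f(x,y,y)],\,[f(y,y,x)],\,[f(x,y,x)]) : f\text{ a ternary polymorphism of }A\}.$$
We write $x,y$ also for their classes. Then $A$ has a homotopy Pixley polymorphism if and only if $(x,x,x)\in\Pi$. A constraint using a singleton is called a *pin*.

**Lemma 10.** *The CSP of $A$ simulates the CSP of $\hat A$.*

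*Proof.* By Lemma 9 we may use constants. A *block* is a family of variables or constants indexed by $D^2$. Let $\lambda$ be the number of binary polymorphisms.

A *wire* between blocks $g_0$ and $g_\lambda$ consists of new blocks $g_1,\dots,g_{\lambda-1}$ and the constraints
$$R(g_{j_1}(t_1),\dots,g_{j_r}(t_r))$$
for every $i<\lambda$, every constraint $R(t_1,\dots,t_r)$ of $A^2$, and all $j_1,\dots,j_r\in\{i,i+1\}$. It has constant size. It can be satisfied exactly when its two ends are homotopic polymorphisms.

Represent each variable of an $\hat A$-instance by a block carrying a copy of $A^2$, and each constraint as follows.

- An equality becomes a wire.
- A pin becomes a wire to a constant block that represents the class.
- A $\Pi$-constraint becomes a new copy $f$ of $A^3$. Its blocks $f(a,b,b)$, $f(b,b,a)$ and $f(a,b,a)$, indexed by $(a,b)$, are wired to the three arguments.

Each gadget can be satisfied exactly when the classes of its blocks satisfy the constraint it replaces. ∎

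Call a relation *definable* if it is obtained from those of $\hat A$ by conjunction and existential quantification. By substituting definitions, we may use any fixed finite set of definable relations.

### 3.3 Two Obstructions

A relation $T$, with its coordinates split into two groups, has a *corner* if
$$(a_0,b_0),(a_0,b_1),(a_1,b_0)\in T\quad\text{and}\quad(a_1,b_1)\notin T$$
for some tuples $a_0,a_1,b_0,b_1$. View $T$ as a bipartite graph. It has no corner exactly when any two neighborhoods are equal or disjoint.

A relation $Q\subseteq X_1\times X_2\times X_3$ is *Latin* if each $X_i$ has an equivalence relation $\approx$, with at least two classes on $X_2$, such that:

- **(L1)** values for any two coordinates can be completed to a triple of $Q$;
- **(L2)** two triples of $Q$ that are equivalent in two coordinates are equivalent in the third.

**Lemma 11.** *If $(x,x,x)\notin\Pi$, then some definable relation has a corner or is Latin.*

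*Proof.* Assume that no definable relation has a corner. The three projections give $(x,y,x),(y,y,y),(y,x,x)\in\Pi$. Let $\Pi_{ij}$ be the projection of $\Pi$ to coordinates $i,j$. The pair $(x,x)$ lies in $\Pi_{13}$ and $\Pi_{23}$. It also lies in $\Pi_{12}$, which contains $(x,y)$, $(y,y)$ and $(y,x)$. Define
$$X_i=\{w:(w,x)\in\Pi_{ij}\text{ for both }j\ne i\},\qquad Q=\Pi\cap(X_1\times X_2\times X_3).$$
Then $x\in X_i$, and every $w\in X_i$ has the same neighborhood as $x$ in $\Pi_{ij}$.

For (L1), let $w_1\in X_1$ and $w_2\in X_2$. Since $(x,w_2)\in\Pi_{12}$, also $(w_1,w_2)\in\Pi_{12}$. So $(w_1,w_2,w_3)\in\Pi$ for some $w_3$. Comparing neighborhoods again puts $(x,w_3)$ in both $\Pi_{13}$ and $\Pi_{23}$, so $w_3\in X_3$. The other pairs of coordinates are symmetric.

Call two elements of $X_i$ equivalent if they have the same completions in $Q$. Suppose $(w_1,w_2,w_3)$ and $(w'_1,w'_2,w'_3)$ lie in $Q$ and are equivalent in the first two coordinates. Then $(w_1,w_2,w_3')\in Q$. Thus $w_3$ and $w_3'$ share a completion, and they are equivalent because $Q$ has no corner. By symmetry, (L2) holds.

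Finally, $(x,y,x)\in Q$ and $(x,x,x)\notin Q$, so $x\not\approx y$ in $X_2$. ∎

### 3.4 Reduction from a Corner

**Reduction instance.** Let $T$ have a corner as above. Equalities and pins on tuples are taken coordinatewise.

- For each row $i$, add a path of tuples of variables $\xi_{i,0}=\xi_{i,1}=\dots=\xi_{i,n}$.
- For each column $j$, add a path $\eta_{j,0}=\eta_{j,1}=\dots=\eta_{j,n}$.
- If $M_{ij}=1$, add $T(\xi_{i,j},\eta_{j,i})$.
- Given $(u,v)$, pin $\xi_{i,0}$ to $a_{u_i}$ and $\eta_{j,0}$ to $b_{v_j}$.

**Lemma 12.** *The instance is satisfiable if and only if $uMv=0$.*

*Proof.* The pins determine all variables. The constraint for $M_{ij}=1$ fails exactly when $u_i=v_j=1$. ∎

### 3.5 Reduction from a Latin Relation

Let $Q$ be Latin. Choose $a\in X_1$ and inequivalent $b,b'\in X_2$, and define
$$P(w,\beta,w')\iff\exists z\;\big(Q(w,\beta,z)\wedge Q(w',b,z)\big).$$
By (L1), every $(w,\beta)\in X_1\times X_2$ extends to a triple of $P$, and $(a,b,a)\in P$. By (L2), two triples of $P$ have equivalent last coordinates exactly when their witnesses $z$ are equivalent. Hence $P$ also satisfies (L2).

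**Reduction instance.**

- For each column $j$, add a path $\eta_{j,0}=\dots=\eta_{j,n}$.
- For each row $i$, add variables $\xi_{i,0},\dots,\xi_{i,n}$, and pin $\xi_{i,0}$ to $a$.
- Add $P(\xi_{i,j-1},\eta_{j,i},\xi_{i,j})$ if $M_{ij}=1$, and $\xi_{i,j-1}=\xi_{i,j}$ otherwise.
- Given $v$, pin $\eta_{j,0}$ to $b$ if $v_j=0$. Otherwise pin it to an independent uniform element of $\{b,b'\}$.
- Given $u$, pin $\xi_{i,n}$ to $a$ if $u_i=1$.

**Lemma 13.** *If $uMv=0$, the instance is satisfiable. Otherwise it is unsatisfiable with probability at least $1/2$.*

*Proof.* A row with $u_i=0$ can always be filled in from left to right. If $uMv=0$, a row with $u_i=1$ meets only the value $b$, and setting all its variables to $a$ satisfies it.

Now let $u_i=M_{ij}=v_j=1$, and fix all random choices except that of column $j$. By (L2), the column values determine the class of every $\xi_{i,h}$. The two choices for column $j$ give the same class at $\xi_{i,j-1}$ and different classes at $\xi_{i,j}$. By (L2), the classes remain different up to $\xi_{i,n}$. So at most one choice is consistent with $\xi_{i,n}=a$. ∎

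### 3.6 Complexity of the Reductions

*Proof of Theorem 1(3).* By Lemma 11, one of the two reductions applies. Both instances have constant degree and size $O(n^2)$, and Lemma 10 preserves this.

Building the instance takes $O(n^2)$ updates. Each pair $(u,v)$ takes $O(n)$ updates and one query. We repeat each pair $O(\log n)$ times with fresh random choices, so that all answers are correct with high probability. A randomized data structure is amplified by running $O(\log n)$ copies.

With $N=\Theta(n^2)$, update time $O(N^{1/2-\epsilon})$ and query time $O(N^{1-\epsilon})$ would solve OuMv in time $\tilde O(n^{3-2\epsilon})$. This contradicts Conjecture 3. ∎

*Proof of the lower bound in Theorem 1(2).* Here $x$ and $y$ are distinct elements of $\hat A$. Represent the edges of a dynamic graph by equalities. Two nodes are connected exactly when pinning one to $x$ and the other to $y$ makes the instance unsatisfiable.

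Pătraşcu and Demaine [20] show that dynamic connectivity needs $\Omega(\log N)$ amortized probes per operation with $O(\log N)$-bit cells, even on disjoint unions of paths. Lemma 10 transfers this bound to $A$. ∎

## 4 Upper Bounds for Dynamic Constraint Satisfaction

Throughout this section, $p$ is a homotopy Pixley polymorphism. Let $\ell\ge1$ bound the lengths of its three homotopies, and put
$$L=4\ell+1,\qquad \rho=L+\ell,\qquad \tau=L+4\rho .$$

Fix an instance $(V,C)$. Distances between constraints are taken in the graph that joins two constraints when they share a variable. They always refer to all of $C$, even when we work with a subset. Let $B_r(e)$ be the set of constraints within distance $r$ of $e$.

For a variable $v$, let $d_e(v)$ be the least distance from $e$ to a constraint containing $v$. This may be infinite. The variables of $e$ have $d_e=0$. The variables of a constraint at distance $j\geq 1$ from $e$ have $d_e\in\{j-1,j\}$.

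### 4.1 Gluing Homotopies

We first bound the length of homotopies independently of the instance.

**Lemma 14.** *If $s\simeq s'$ on $F$, then some homotopy from $s$ to $s'$ has length $L$.*

*Proof.* Let $d$ be the shortest length and $m=\lceil d/2\rceil$. Take a homotopy $H_0,\dots,H_{2m}$. By Lemma 5, the maps $p(H_i,H_m,H_{m+i})$ for $0\le i\le m$ form a homotopy from $p(s,H_m,H_m)$ to $p(H_m,H_m,s')$. These ends are within $\ell$ steps of $s$ and $s'$, respectively. So $d\le\lceil d/2\rceil+2\ell$, which gives $d\le L$. ∎

Next, different variables may stop at different times along a homotopy.

**Lemma 15.** *Let $H_0,\dots,H_L$ be a homotopy on $F$. Let $t:V\to\{0,\dots,L\}$ vary by at most one within each constraint of $F$. Then the map $v\mapsto H_{t(v)}(v)$ is homotopic to $H_0$ on $F$, by a homotopy that is constant on the variables with $t(v)=0$.*

*Proof.* Use the maps $v\mapsto H_{\min(k,t(v))}(v)$ for $k=0,\dots,L$. On any one constraint, two consecutive maps use only indices from a set $\{j,j+1\}$, and $\{H_j,H_{j+1}\}$ is a cell. ∎

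The third lemma repairs a homotopy that violates one constraint.

**Lemma 16.** *Let $s,s'$ solve $F$ and let $e\in F$. Suppose that $s\simeq s'$ on $F-e$, and that $s(v)=s'(v)$ whenever $d_e(v)\le\ell$. Then $s\simeq s'$ on $F$.*

*Proof.* Let $H_0,\dots,H_m$ lead from $s$ to $s'$ on $F-e$. Let $f_0,\dots,f_\ell$ be a homotopy from $f_0=x$ to $f_\ell=p(x,y,x)$. Define
$$G_i(v)=\begin{cases}f_{d_e(v)}\big(s(v),H_i(v)\big)&\text{if }d_e(v)\le\ell,\\[2pt] p\big(s(v),H_i(v),s'(v)\big)&\text{if }d_e(v)\ge\ell.\end{cases}$$
The two formulas agree when $d_e(v)=\ell$.

We check that $\{G_i,G_{i+1}\}$ is a cell of $F$. On the variables of $e$, both maps equal $s$. For a constraint at distance $j$ with $1\le j\le\ell$, apply Lemma 5 to the cells $\{f_{j-1},f_j\}$, $\{s\}$ and $\{H_i,H_{i+1}\}$. For a constraint at greater distance, apply it to $\{p\}$, $\{s\}$, $\{H_i,H_{i+1}\}$ and $\{s'\}$.

Where $d_e\le\ell$, we have $s=s'=H_0=H_m$, so Lemma 6 gives $G_0=G_m=s$ there. It also gives $p(s,s,s)=s$. Consequently $G_0=p(s,s,s')$ and $G_m=p(s,s',s')$ everywhere. On $F$, the first of these is homotopic to $s'$ and the second to $s$. ∎

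### 4.2 From Local to Global

**Lemma 17.** *Let $s,s'$ solve $F$. If $s\simeq s'$ on $F\cap B_\rho(e)$ for every $e\in C$, then $s\simeq s'$ on $F$.*

*Proof.* We use induction on $|F|$. The claim is immediate if $F$ is empty or lies in one ball $B_\rho(e)$. Otherwise choose $e_1,e_2\in F$ at distance greater than $\rho$. By induction, $s\simeq s'$ on $F-e_1$ and on $F-e_2$.

Take a homotopy $H_0=s,\dots,H_L=s'$ on $F-e_1$, and put $w(v)=H_{\min(L,d_{e_1}(v))}(v)$. The homotopy from $s$ to $w$ given by Lemma 15 is constant on the variables of $e_1$. Hence $s\simeq w$ on all of $F$.

It follows that $w\simeq s\simeq s'$ on $F-e_2$. If $d_{e_2}(v)\le\ell$, then $d_{e_1}(v)\ge\rho-\ell=L$, so $w(v)=s'(v)$. Lemma 16 now gives $w\simeq s'$ on $F$. ∎

**The class instance.** For each constraint $c\in C$, create a variable with domain $\pi_0(B_\rho(c))$. For each $e\in C$, create one constraint on the variables $c\in B_{\tau+\rho}(e)$. It allows a tuple of classes if a single solution of $B_{\tau+2\rho}(e)$ belongs to all of them.

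**Theorem 18.** *An instance is satisfiable if and only if its class instance is.*

*Proof.* A solution gives a solution of the class instance by taking its classes.

Conversely, take a solution of the class instance, and let $\sigma_c$ represent the class chosen for $c$. We prove by induction on $|F|$ that every $F\subseteq C$ has a solution $s_F$ such that
$$s_F\simeq\sigma_c\ \text{ on }F\cap B_\rho(c)\qquad\text{for all }c\in C.\tag{2}$$
For empty $F$, any map will do.

Suppose $F\subseteq B_\tau(e)$ for some $e$. Take the solution of $B_{\tau+2\rho}(e)$ provided by the class constraint of $e$. It satisfies (2) for $c\in B_{\tau+\rho}(e)$. For all other $c$, the set $F\cap B_\rho(c)$ is empty.

Otherwise choose $e_1,e_2\in F$ at distance greater than $\tau$. Put $s_1=s_{F-e_1}$, $s_2=s_{F-e_2}$ and $Z=F-e_1-e_2$. By (2), $s_1\simeq s_2$ on every set $Z\cap B_\rho(c)$. Lemmas 17 and 14 give a homotopy $H_0=s_2,\dots,H_L=s_1$ on $Z$. Define
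$$t(v)=\min\{L,\max\{0,\,d_{e_1}(v)-2\rho\}\},\qquad s_F(v)=H_{t(v)}(v).$$
By Lemma 15, $s_F\simeq s_2$ on $Z$. Consider any $c\in C$.

- If $e_1\in B_\rho(c)$, then $B_\rho(c)\subseteq B_{2\rho}(e_1)$. This ball omits $e_2$, and $s_F=s_2$ on its variables. So (2) follows from (2) for $F-e_2$.
- If $e_2\in B_\rho(c)$, then $B_\rho(c)$ omits $e_1$, and its variables have $d_{e_1}\ge\tau-2\rho=L+2\rho$. So $s_F=s_1$ on them, and (2) follows from (2) for $F-e_1$.
- Otherwise $F\cap B_\rho(c)\subseteq Z$, and $s_F\simeq s_2\simeq\sigma_c$ on this set.

Thus (2) holds. Taking $c\in F$ shows that $s_F$ solves $F$. The case $F=C$ proves the theorem. ∎

### 4.3 Solving the Class Instance

The operation $p$ acts as a Pixley operation on each domain of the class instance, and it preserves each constraint. We maintain such instances by shrinking their domains.

**Proposition 19.** *Fix constants $k$ and $r$. Suppose each variable $z$ has a domain $S_z$ of at most $k$ elements, equipped with a Pixley operation. Suppose each constraint has arity at most $r$ and is closed under these operations, applied coordinatewise. Isolated variables may be created and removed. Then satisfiability can be maintained deterministically in $O(\log^2N)$ amortized update time and $O(1)$ query time.*

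*Proof.* We use induction on $k$, for all $r$. A counter records the constraints with an empty relation, which we otherwise ignore. This settles $k=1$.

The operation $p(a,p(a,b,c),c)$ returns the majority value whenever two of $a,b,c$ are equal. By the Baker–Pixley theorem [4], a relation closed under such an operation is the conjunction of its projections to at most two coordinates. So we may assume that every constraint is either unary (a *list*) or binary on distinct variables (a *link*).

Links have no corners, since $p$ maps $(a_1,b_0),(a_0,b_0),(a_0,b_1)$ to $(a_1,b_1)$.

*Ports.* Call $z$ *large* if $|S_z|=k$. A link is *rigid* if it is a bijection between the domains of two large variables. Let $G$ be the multigraph of rigid links on the large variables, and fix a spanning forest of $G$.

A *port* of a large variable $z$ is a new variable $(z,B,\theta)$ with domain $B/\theta$. Here $B\subseteq S_z$ is nonempty and closed under $p$, the equivalence $\theta$ on $B$ is preserved by $p$, and $|B/\theta|<k$. We create all ports. Each inherits a Pixley operation.

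Consider a non-rigid link with a large endpoint $z$. Let $B$ be its projection to $z$, and let $\theta$ relate the values that have a common neighbor. As the link has no corner, $\theta$ is an equivalence whose related values have equal neighborhoods. Both $B$ and $\theta$ are preserved by $p$.

Moreover $|B/\theta|<k$. Otherwise the link would have $k$ disjoint nonempty neighborhoods in a domain of size at most $k$, and would be rigid. So $(z,B,\theta)$ is a port, which we call the port of this link at $z$. We add the list $B$ to $z$, which changes no solution.

*The smaller instance.* Its variables are the ports and the variables that are not large. It has four kinds of constraints.

1. Every constraint that involves no large variable is kept.
2. Every other non-rigid link is kept, with each large endpoint replaced by the port of the link.
3. For each forest edge, with bijection $h:S_z\to S_{z'}$, each port $(z,B,\theta)$ is linked to $(z',h(B),h(\theta))$ by the bijection that $h$ induces.
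4. For each component $K$ of $G$, let $z_K$ be its variable of least index. Let $B_K$ be the set of values of $z_K$ that extend to an assignment of $K$ satisfying all its rigid links and lists. One constraint is placed on the ports $(z_K,B,\theta)$ with $B\supseteq B_K$. It allows the tuples $([a]_\theta)_{(B,\theta)}$ for $a\in B_K$.

All these relations are closed under $p$, and all domains have fewer than $k$ elements.

*Equivalence.* The links of type 3 form trees, each containing one port of every variable of a component.

Let $s$ solve the original instance. In each tree, $s(z)\in B$ holds either for all ports $(z,B,\theta)$ or for none. In the first case assign $[s(z)]_\theta$ to each port. In the second case assign any values consistent along the tree. Constraints of types 2 and 4 involve only trees of the first kind, and they are satisfied.

Conversely, take a solution of the smaller instance. For each $K$, choose $a\in B_K$ witnessing its constraint of type 4, and extend $a$ to an assignment $s$ of $K$. This satisfies the rigid links and lists of $K$.

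Let $(z,B,\theta)$, with $z\in K$, be the port of a non-rigid link. Let $(z_K,B',\theta')$ be the port of $z_K$ in the same tree. Since $B$ is a list of $z$, we have $B_K\subseteq B'$. Hence $(z_K,B',\theta')$ has value $[a]_{\theta'}$, and by type 3 the port $(z,B,\theta)$ has value $[s(z)]_\theta$. The constraints of type 2 now imply all the non-rigid links.

*Updates.* Let $\tilde G$ have a node $(z,a)$ for each large $z$ and each $a\in S_z$. Each rigid link $h:S_z\to S_{z'}$ joins $(z,a)$ to $(z',h(a))$. Mark $(z,a)$ if some list of $z$ excludes $a$. Then $a\in B_K$ exactly when the component of $(z_K,a)$ has $|K|$ nodes, none of them marked.

We maintain spanning forests of $G$ and $\tilde G$ with the deterministic algorithm of Holm, de Lichtenberg and Thorup [15], storing one edge from each parallel bundle at a time. It takes $O(\log^2N)$ amortized time per edge update and changes $O(1)$ forest edges. Euler-tour trees [12] give the size, least index and number of marks of a component in $O(\log N)$ time.

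An update affects $O(1)$ forest edges and $O(1)$ components. It therefore causes $O(1)$ updates to the smaller instance, which has size $O(N)$. The induction hypothesis applies to that instance. ∎

### 4.4 Complexity of the Algorithm

*Proof of the upper bounds in Theorem 1.* At constant degree, every ball used above has constant size. So the class instance has constant domain sizes and arities, and each of its parts can be computed in constant time. An empty domain can be replaced by a singleton, since all class constraints on that variable are then empty.

Inserting or deleting a constraint $e$ changes only the class variables and class constraints indexed by $B_{\tau+2\rho}(e)$. Here the ball is taken in the instance that contains $e$. This amounts to $O(1)$ updates, so Theorem 18 and Proposition 19 give case 2.

In case 1, a projection is a homotopy Pixley polymorphism. By Lemma 5, any two solutions of any set $F$ are homotopic. Theorem 18 then says that the instance is satisfiable exactly when every ball $B_{\tau+2\rho}(e)$ is. We keep a count of the unsatisfiable balls, in $O(1)$ time per update. ∎

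## 5 Lower Bounds for Dynamic Finite-Valued Constraint Satisfaction

A finite-valued language $\Gamma$ is a finite set of functions $D^r\to\mathbb Q$, of various arities. An instance is a sum of such functions applied to variables, and an update inserts or deletes one term. We pass to the *core* by replacing $D$ with a minimal nonempty subset over which every instance attains its optimum.

If all functions are sums of unary functions, we store the total unary cost of each variable and the sum of their minima. This takes $O(1)$ time per update. From now on, assume that some function is not such a sum. In particular $|D|\ge2$.

### 5.1 Gadgets

The first lemma is a known property of valued cores [16, 22]. We include a proof.

**Lemma 20.** *There is an instance $K$ with variable set $D$ for which the identity is optimal, and every optimal assignment is a permutation preserving all functions of $\Gamma$.*

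*Proof.* By minimality of $D$, for each $a\in D$ there is an instance all of whose optimal assignments use $a$. Take their disjoint union, fix an optimal assignment, and merge the variables that receive equal values. The result is an instance on $D$ in which the identity is optimal and all optimal assignments are permutations.

Among all instances with these two properties, let $K$ have the fewest optimal assignments. Let $\varphi\in\Gamma$ and let $t$ be an argument tuple. Add the term $\varphi(t)$ to a large multiple of $K$. The optimal assignments of the sum are those optimal permutations $\pi$ of $K$ that minimize $\varphi(\pi t)$.

Renaming the variables by one of them gives an instance with the same two properties. By the choice of $K$, no permutation was lost. Hence $\varphi(\pi t)=\varphi(t)$ for every optimal $\pi$. ∎

A *gadget* is an instance that may contain constants from $D$. A relation is *attainable* if it is the projection of the set of optimal assignments of a gadget to some of its variables.

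Let $g_a$ be $K$ with every variable other than $a$ replaced by the corresponding constant. It is a unary function whose unique minimizer is $a$. So all singletons are attainable.

We use one further rule. The minimizers, over an attainable set, of a nonnegative rational combination of gadgets form an attainable set. To see this, clear denominators and add a large multiple of the gadget for the set.

**Lemma 21.** *Maintaining the optimum for $\Gamma$ simulates the CSP of any finite set of attainable relations.*

*Proof.* Use the frames of Lemma 9, with $K$ placed on each tuple (1). Replace the constraint in slot $i$ by its gadget, taking the constants from frame $i$. Add a large constant number of copies of $K$ on that frame. This piece is minimized exactly when the frame is an optimal permutation $\pi$ of $K$ and the other variables are the image under $\pi$ of an optimal assignment of the gadget.

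We compare the optimum with the sum of the minima of all pieces, including the copies of $K$ on the tuples (1). If the CSP instance is satisfiable, identity frames attain this sum. Conversely, if the sum is attained, all frames carry one permutation $\pi$, and applying $\pi^{-1}$ gives a solution. ∎

### 5.2 Ties

**Lemma 22.** *For every attainable $X\subseteq D$, the attainable two-element subsets of $X$ form a connected graph on $X$.*

*Proof.* We use induction on $|X|$; the cases $|X|\le2$ are trivial. Suppose $|X|\ge3$ and the graph is disconnected. By induction, each attainable proper subset of $X$ lies within one component.

Take $a,a'$ in different components. Let $X_t$ be the set of minimizers of $(1-t)g_a+tg_{a'}$ over $X$. It is attainable for rational $t\in[0,1]$, and it moves from $\{a\}$ to $\{a'\}$. It changes only at finitely many rational breakpoints, where it contains the sets on both sides.

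If every $X_t$ were proper, $a$ and $a'$ would be connected. So $(1-t)g_a+tg_{a'}$ is constant on $X$ for some $0<t<1$. This makes $a'$ the unique maximizer of $g_a$ on $X$.

Hence at most one element lies outside the component of any $a$. This is false when $a$ lies in a smallest component. ∎

### 5.3 Complexity of the Reduction

*Proof of Theorem 2.* Let $\varphi\in\Gamma$ not be a sum of unary functions. Then the effect of changing one of its arguments depends on some other argument. Fixing the remaining arguments to constants gives a binary gadget $f$ and values for which
$$\delta=f(a_0,b_0)-f(a_0,b_1)-f(a_1,b_0)+f(a_1,b_1)\ne0 .$$
This expression is additive along paths from $a_0$ to $a_1$, and along paths from $b_0$ to $b_1$. By Lemma 22 with $X=D$, we may assume that $\{a_0,a_1\}$ and $\{b_0,b_1\}$ are attainable. After swapping $a_0$ and $a_1$ if necessary, $\delta>0$.

Write $f(a_i,b_j)=\gamma+\alpha i+\beta j+\delta ij$ for $i,j\in\{0,1\}$. The function $g_{a_0}(a_i)$ increases with $i$ and $g_{a_1}(a_i)$ decreases. Adding nonnegative multiples of them therefore sets $\alpha$ to any rational value. The same holds for $\beta$.

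Choosing $\alpha=\beta=0$, and then $\alpha=\beta=-\delta/2$, shows that the following relations are attainable:
$$T=\{(a_0,b_0),(a_0,b_1),(a_1,b_0)\},\qquad W=\{(a_0,b_1),(a_1,b_0)\}.$$
The relation $T$ has a corner. Two $W$-constraints that share a new variable express equality on $\{a_0,a_1\}$ or on $\{b_0,b_1\}$.

Together with the singletons, this is all that the instance of Section 3.4 uses. Lemmas 12 and 21 and the calculation in Section 3.6 complete the proof. ∎

## References

1. A. Abboud, S. Akmal, R. Safier, N. Wallheimer. Lower bounds for structured OMv, APSP, and triangle detection. arXiv:2611.39095, 2026.
2. A. Abboud, V. Vassilevska Williams. Popular conjectures imply strong lower bounds for dynamic problems. FOCS 2014.
3. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
4. K. Baker, A. Pixley. Polynomial interpolation and the Chinese remainder theorem for algebraic systems. Math. Z., 1975.
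5. C. Berkholz, J. Keppeler, N. Schweikardt. Answering conjunctive queries under updates. PODS 2017.
6. C. Berkholz, J. Keppeler, N. Schweikardt. Answering FO+MOD queries under updates on bounded degree databases. ICDT 2017.
7. R. Briceño, A. Bulatov, V. Dalmau, B. Larose. Dismantlability, connectedness, and mixing in relational structures. J. Combin. Theory B, 2021.
8. A. Bulatov. A dichotomy theorem for nonuniform CSPs. FOCS 2017.
9. A. Bulatov, V. Dalmau. Towards a dichotomy theorem for the counting constraint satisfaction problem. Inf. Comput., 2007.
10. V. Dalmau, B. Larose. Maltsev + Datalog → symmetric Datalog. LICS 2008.
11. K. Kearnes, Á. Szendrei. Clones of algebras with parallelogram terms. Int. J. Algebra Comput., 2012.
12. M. Henzinger, V. King. Randomized fully dynamic graph algorithms with polylogarithmic time per operation. J. ACM, 1999.
13. M. Henzinger, S. Krinninger, D. Nanongkai, T. Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. STOC 2015. arXiv:1511.06773.
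14. M. Henzinger, A. Paz, A. R. Sricharan. Fine-grained complexity lower bounds for families of dynamic graphs. ESA 2022. arXiv:2208.07572.
15. J. Holm, K. de Lichtenberg, M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. J. ACM, 2001.
16. M. Kozik, J. Ochremiak. Algebraic properties of valued constraint satisfaction problem. ICALP 2015.
17. B. Larose, C. Loten, C. Tardif. A characterisation of first-order constraint satisfaction problems. Log. Methods Comput. Sci., 2007.
18. B. Larose, P. Tesson. Universal algebra and hardness results for constraint satisfaction problems. Theor. Comput. Sci., 2009.
19. S. Meyer, J. Opršal. A topological proof of the Hell–Nešetřil dichotomy. SODA 2025.
20. M. Pătraşcu, E. Demaine. Logarithmic lower bounds in the cell-probe model. SIAM J. Comput., 2006.
21. W. Taylor. Varieties obeying homotopy laws. Canad. J. Math., 1977.
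22. J. Thapper, S. Živný. The complexity of finite-valued CSPs. J. ACM, 2016.
23. D. Zhuk. A proof of the CSP dichotomy conjecture. J. ACM, 2020.

## A Related Work

*Dynamic classifications.* Berkholz, Keppeler and Schweikardt [5] classify Boolean conjunctive queries under updates. There the pattern is fixed and the target structure changes, whereas we fix the target. They also maintain every first-order query in constant time on structures of bounded degree [6]. That result does not cover the non-local problems in cases 2 and 3 of Theorem 1.

*Homotopy.* Our adjacency relation is that of Larose, Loten and Tardif [17], who prove that the CSP of a core is first-order definable exactly when $x\simeq y$; see also [7]. The idea of stopping a homotopy according to distance, as in Lemma 15, comes from this line of work. Larose and Tesson [18] use the failure of this condition to prove hardness for logarithmic space, and our wires are close to their construction. Identities up to homotopy go back to Taylor [21], and topological methods were applied to static graph homomorphism problems in [19].

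*Exact identities.* Corners are the standard obstruction for counting CSPs [9], and Lemma 11 is an elementary case of the structure of critical relations in [11]. Dalmau and Larose [10] show that static CSPs with a Maltsev polymorphism and bounded width are in symmetric Datalog, and hence in logarithmic space. Proposition 19 is a dynamic counterpart of their connection to undirected connectivity.

*Valued languages.* Thapper and Živný [22] classify finite-valued CSPs statically. The passage to attainable two-element sets in Lemma 22 is modeled on their analysis.

*Hardness assumptions.* The 3SUM and APSP conjectures were recently refuted [3]. Our polynomial lower bounds use only the OMv conjecture, which remains open [1].
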